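# Cutting a zigzag: a short proof of Becker's Quillen equivalence for matrix factorizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $w$ be a central element of an arbitrary ring $S$. Becker proved that folding, with sums or with products, is a Quillen equivalence between the relative singular contraderived model for the Koszul algebra of $w$ and the contraderived model for matrix factorizations of $w$. We give an elementary proof. Folding a module and then unfolding it produces an infinite zigzag of copies of the module. Removing the middle copy leaves two mirror-image rays, and for a cofibrant and fibrant module both rays are projective.

## 1. Introduction

### The theorem

Fix a ring $S$ and a central element $w$. All maps are $S$-linear.

A *mixed complex* is a $\mathbb Z$-graded $S$-module $X$ with operators $d$ of degree $1$ and $s$ of degree $-1$ such that
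$$d^2=s^2=0,\qquad ds+sd=w.$$
Equivalently, it is a dg module over the Koszul algebra $K=S[s]/(s^2)$ with $d(s)=w$.

A *duplex* is a $\mathbb Z/2$-graded $S$-module $M$ with an odd operator $\partial$ such that $\partial^2=w$. Its shift $\Sigma M$ has terms $(\Sigma M)^n=M^{n+1}$ and operator $-\partial$, so $\Sigma^2=\mathrm{id}$.

Write $\mathsf{Mix}$ and $\mathsf{Dup}$ for these two abelian categories. Each has a model structure in which the cofibrations are the monomorphisms with cofibrant cokernel and the fibrations are the epimorphisms with fibrant kernel. The cofibrant and fibrant objects are as follows.

* A duplex is cofibrant if its terms are projective. Every duplex is fibrant.
* A mixed complex $X$ is cofibrant if $(X,s)$ is a projective object in the category of complexes. It is fibrant if $(X,d)$ is *contraacyclic*, meaning that every chain map to it from a complex of projective modules is null-homotopic.

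These are Becker's $\mathcal M^{\rm ctr}(S_w)$ and $\mathcal M^{\rm ctr}_{\rm sing}(K_{S,w}/S)$. We construct them in the appendix, so no result of [B] is assumed.

The two *foldings* of a mixed complex are the duplexes
$$(FX)^n=\bigoplus_{k\equiv n\ (2)}X^k,\qquad (F^\Pi X)^n=\prod_{k\equiv n\ (2)}X^k,\qquad \partial=d+s.$$
The *stable bar construction* $B\colon\mathsf{Dup}\to\mathsf{Mix}$ is given by
$$(BM)^n=M^n\oplus M^{n+1},\qquad d(b,a)=(\partial b+wa,\,-b-\partial a),\qquad s(b,a)=(0,b).$$

The main theorem of [B] is the following.

**Theorem A** (Becker [B, Theorem 3.2.12]). *For every ring $S$ and every central $w\in S$, the pairs*
$$B:\mathsf{Dup}\rightleftarrows\mathsf{Mix}:F^\Pi\qquad\text{and}\qquad F:\mathsf{Mix}\rightleftarrows\mathsf{Dup}:B\Sigma$$
*are Quillen equivalences.*

### Previous work

The relation between matrix factorizations and singularity categories goes back to Eisenbud, Buchweitz and Orlov. Contraderived categories are due to Positselski [Po]. Folding of Koszul modules is also studied by Blanc, Robalo, Toën and Vezzosi [BRTV], and by Pippi [Pi], who proves an equivalence with no regularity assumption on $w$. Their equivalences concern factorizations of finite rank over commutative Noetherian rings, and do not give Theorem A.

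The only proof of Theorem A that I know is Becker's. It analyses the counit $BF^\Pi X\to X$ using four ingredients:

1. a completed bar resolution of $X$, which is identified after a change of signs with a quotient of $BF^\Pi X$;
2. closure of contraacyclic modules under limits of towers of epimorphisms, and contraacyclicity of product totalizations;
3. a change-of-rings result, saying that coinduction from $S$ to $K$ preserves contraacyclicity;
4. the self-duality of $K$, which identifies induction with coinduction up to shift.

It then passes through the completed bar resolution again to treat the unit.

### What is new

The contribution of this paper is a proof of Theorem A that uses none of these four ingredients. Put $G=B\Sigma$. We write $G$ in a form that is symmetric in $d$ and $s$, and read off the following statement, which involves no homotopy theory.

**Theorem B.** *Let $\eta$ and $\varepsilon$ be the unit and counit of $F\dashv G$.*

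*(a) If $(X,d)$ and $(X,s)$ are projective complexes, then $\eta_X\colon X\to GFX$ is a split monomorphism with projective cokernel.*

*(b) If $M$ has projective terms, then $\varepsilon_M\colon FGM\to M$ is a split epimorphism with projective kernel.*

Here and below, a *projective* complex, mixed complex or duplex means a projective object of the corresponding abelian category. Recall that a complex is projective if and only if it is contractible and has projective terms.

Both parts come from one computation, in Section 3. The only infinite process in it is a direct sum of projectives. Section 2 sets up the adjunctions, and Section 4 deduces Theorem A formally.

Several ideas are borrowed. The functors and adjunctions are Becker's. So are the use of two-term mixed complexes and the deduction of one Quillen equivalence from the other. One of our two rays is a direct-sum counterpart of a complete filtration in his proof. The free modules $U\oplus dU$ appear in [Po], and zigzags are familiar from the structure theory of double complexes [KQ, St].

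## 2. The adjunctions

For a duplex $M$, define
$$(GM)^n=\{(a,b,c)\in M^n\oplus M^{n-1}\oplus M^{n+1}\ :\ b+c=\partial a\},$$
$$s(a,b,c)=(b,0,\partial b),\qquad d(a,b,c)=(c,\partial c,0).$$
Then $d^2=s^2=0$, and $(ds+sd)(a,b,c)=(\partial b+\partial c,\,wb,\,wc)=w(a,b,c)$. Eliminating $c$ from $G\Sigma M$ gives exactly the formulas for $BM$. Thus $B=G\Sigma$ and $G=B\Sigma$.

The functor $G$ is exact. In the coordinates $(a,b)$ we have $s(a,b)=(b,0)$, and in the coordinates $(a,c)$ we have $d(a,c)=(c,0)$. So $GM$ is contractible for each of its two differentials. Consequently:

$$GM\text{ is always fibrant, and it is cofibrant whenever }M\text{ is.}\tag{1}$$

**Lemma 1.** *There are adjunctions $F\dashv G$ and $B\dashv F^\Pi$. The unit of the first is $\eta_X(x)=(x,sx,dx)$.*

*Proof.* Let $f$ be the first coordinate of a morphism $X\to GM$. Commutation with $s$ and $d$ forces the morphism to be
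$$x\mapsto(fx,\,fsx,\,fdx).$$
This formula takes values in $GM$ exactly when $f(d+s)=\partial f$, and in that case it does commute with $s$ and $d$. This gives the first adjunction.

For the second, define $\iota_n\colon M^{n+1}\to(GM)^n$ by $\iota_n(m)=(0,m,-m)$. Then
$$(a,b,c)=s\iota_{n+1}(a)+\iota_n(b),\qquad d\iota_{n-1}+s\iota_{n+1}=-\iota_n\partial .$$
By the first identity, a graded map $g\colon GM\to X$ commuting with $s$ is the same as an arbitrary family of maps $\alpha_n=g\iota_n\colon M^{n+1}\to X^n$. The map $dg-gd$ anticommutes with $s$, so it vanishes if and only if it vanishes on the images of the $\iota_n$. By the second identity, this means
$$d\alpha_{n-1}+s\alpha_{n+1}=-\alpha_n\partial\quad\text{for all }n,$$
that is, $(\alpha_n)$ is a morphism $\Sigma M\to F^\Pi X$. Now replace $M$ by $\Sigma M$. ∎

## 3. Proof of Theorem B

### The zigzag

Let $X$ be any mixed complex and put $T=GFX$. For $x\in X^k$ and $j\in\mathbb Z$, define $[x]_j\in T^{k+j}$ by
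$$[x]_j=\begin{cases}(x,\,sx,\,dx)& j\text{ even},\\ (0,\,x,\,-x)& j\text{ odd}.\end{cases}$$
The terms with $j$ even account uniquely for the first coordinate of an element of $T$, and those with $j$ odd account uniquely for what remains. Hence
$$T=\bigoplus_{j\in\mathbb Z}[X]_j$$
as a graded $S$-module, where each $[X]_j$ is a shifted copy of $X$. The unit $\eta_X$ is the inclusion of $[X]_0$.

Since $\partial=d+s$ on $FX$, the definition of $G$ gives
$$\begin{aligned}
s[x]_j&=[sx]_j, & d[x]_j&=[dx]_j &&(j\text{ even}),\\
s[x]_j&=[x]_{j-1}-[sx]_j,\quad & d[x]_j&=-[x]_{j+1}-[dx]_j\quad&&(j\text{ odd}).
\end{aligned}\tag{2}$$
For example, $s(0,x,-x)=(x,0,dx+sx)=(x,sx,dx)-(0,sx,-sx)$. So the copies of $X$ are joined in a zigzag:
$$\cdots\ [X]_{-2}\xleftarrow{\ s\ }[X]_{-1}\xrightarrow{\ d\ }[X]_0\xleftarrow{\ s\ }[X]_1\xrightarrow{\ d\ }[X]_2\ \cdots$$

By (2), each $T_m=\bigoplus_{|j|\le 2m}[X]_j$ is a mixed subcomplex. We have $T_0=\eta_X(X)$ and $T=\bigcup_mT_m$. For $m\ge1$, the quotient $T_m/T_{m-1}$ is the direct sum of the two mixed complexes
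$$L^+=[X]_{2m-1}\oplus[X]_{2m},\qquad L^-=[X]_{1-2m}\oplus[X]_{-2m}.$$
Put $U=[X]_{2m-1}\subset L^+$ and $V=[X]_{1-2m}\subset L^-$. The second line of (2) shows:

* $U$ is stable under $s$, and $(U,s)$ is a shift of $(X,s)$. Also $d$ is injective on $U$, and $L^+=U\oplus dU$.
* $V$ is stable under $d$, and $(V,d)$ is a shift of $(X,d)$. Also $s$ is injective on $V$, and $L^-=V\oplus sV$.

### Proof of (a)

Let $Y$ be a mixed complex. Every chain map $g\colon(U,s)\to(Y,s)$ extends uniquely to a morphism $L^+\to Y$, by
$$u+du'\longmapsto gu+dgu'.$$
The extension commutes with $d$ because $d^2=0$, and with $s$ because $sd=w-ds$. Thus
$$\operatorname{Hom}_{\mathsf{Mix}}(L^+,Y)=\operatorname{Hom}\big((U,s),(Y,s)\big).$$
This is exact in $Y$ because $(X,s)$ is projective. So $L^+$ is projective. Exchanging $d$ and $s$ shows that $L^-$ is projective.

Therefore $T_m=T_{m-1}\oplus P_m$ with $P_m$ projective, and
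$$GFX=\eta_X(X)\oplus\bigoplus_{m\ge1}P_m .\qquad∎$$

### Proof of (b)

Write $M=FX$, where $X$ has $M^0$ in degree $0$, $M^1$ in degree $1$, and zero elsewhere, and $d,s$ are the two components of $\partial$. Apply $F$ to the filtration of $T=GFX$.

Since $\partial u\equiv du$ modulo $U$ for $u\in U$, the operator $\partial$ is injective on $U$, and $FL^+=U\oplus\partial U$. As $\partial^2=w$, every $\mathbb Z/2$-graded map $g$ from $U$ to a duplex extends uniquely to a morphism on $FL^+$, by $u+\partial u'\mapsto gu+\partial gu'$. The terms of $U$ are projective, so $FL^+$ is projective. By symmetry, so is $FL^-$.

The functor $F$ is exact and preserves unions. As in (a), it follows that $F\eta_X$ is a split monomorphism with projective cokernel. The triangle identity $\varepsilon_M\circ F\eta_X=\mathrm{id}_M$ shows that $\varepsilon_M$ is a split epimorphism whose kernel is isomorphic to that cokernel. ∎

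## 4. Proof of Theorem A

We use two standard facts [H1, §1.3]. An adjunction is Quillen if its left adjoint preserves cofibrations and its right adjoint preserves fibrations. It is then a Quillen equivalence if and only if its derived adjunction is an equivalence.

**Both adjunctions are Quillen.** The functors $F$, $G$, $B$ and $F^\Pi$ are exact. So it suffices that the left adjoints preserve cofibrant objects and the right adjoints preserve fibrant objects. For $G$ and $B$ this is (1). For $F$ it holds because a projective complex has projective terms. For $F^\Pi$ it holds because every duplex is fibrant.

**The adjunction $F\dashv G$ is a Quillen equivalence.** It suffices to test the derived unit and counit on objects that are both cofibrant and fibrant. On such objects they are represented by the ordinary unit and counit, since $FX$ is fibrant and, by (1), $GM$ is cofibrant.

Let $X$ be cofibrant and fibrant. Then $(X,s)$ is projective. Also $(X,d)$ is contraacyclic and has projective terms, so its identity map is null-homotopic. Hence $(X,d)$ is projective too, and Theorem B(a) applies to $X$. Theorem B(b) applies to every cofibrant $M$.

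In either category, an inclusion $Y\to Y\oplus P$ with $P$ projective has the left lifting property against all epimorphisms, and so is a trivial cofibration. By two-out-of-three, the projection $Y\oplus P\to Y$ is a weak equivalence as well. Thus $\eta_X$ and $\varepsilon_M$ are weak equivalences.

**The adjunction $B\dashv F^\Pi$ is a Quillen equivalence.** The shift $\Sigma$ is an automorphism of the model category $\mathsf{Dup}$. So $B=G\Sigma$ is right Quillen and $\mathbf RB$ is an equivalence. But $B$ is also left Quillen, and both of its derived functors are computed by $B$ itself on objects that are cofibrant and fibrant. Hence $\mathbf LB\cong\mathbf RB$ is an equivalence. ∎

## Appendix. Existence of the two model structures

The statement of Theorem A presupposes these model structures. We construct them only to make the paper independent of [B], and claim no novelty here.

A *cotorsion pair* $(\mathcal C,\mathcal W)$ consists of two classes, each the $\operatorname{Ext}^1$-orthogonal of the other. It is *complete* if every object is a quotient of an object of $\mathcal C$ with kernel in $\mathcal W$, and embeds in an object of $\mathcal W$ with cokernel in $\mathcal C$. A class is *thick* if it is closed under summands and satisfies two-out-of-three for short exact sequences. We quote two general results.

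**(H)** [H2, Theorem 2.2]. In a bicomplete abelian category, suppose that $\mathcal W$ is thick and that $(\mathcal C,\mathcal W\cap\mathcal F)$ and $(\mathcal C\cap\mathcal W,\mathcal F)$ are complete cotorsion pairs. Then there is a model structure whose cofibrations are the monomorphisms with cokernel in $\mathcal C$ and whose fibrations are the epimorphisms with kernel in $\mathcal F$.

**(ET)** [ET; SS, Theorem 2.13]. Let $\mathcal S$ be a generating set of objects in a Grothendieck category, and let $\mathcal C$ be the class of summands of transfinite extensions of objects of $\mathcal S$. Then $(\mathcal C,\mathcal S^\perp)$ is a complete cotorsion pair.

The next lemma is Becker's localization construction [B, §1.4], which Gillespie later generalized [G].

**Lemma 2.** *In a bicomplete abelian category with enough projectives, let $(\mathcal C_1,\mathcal W_1)$ and $(\mathcal C_2,\mathcal W_2)$ be complete cotorsion pairs with $\mathcal C_2\subset\mathcal C_1$. Suppose that each $\mathcal W_i$ is thick and contains the projectives. Then there is a model structure as in* (H) *with $\mathcal C=\mathcal C_1$ and $\mathcal F=\mathcal W_2$.*

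*Proof.* Note that $\mathcal W_1\subset\mathcal W_2$. We begin with two observations about $C\in\mathcal C_i$ and $N\in\mathcal W_i$.

(i) Every map $C\to N$ factors through a projective. Indeed, it lifts along any epimorphism $P\to N$ from a projective, because the kernel lies in $\mathcal W_i$. In particular, the objects of $\mathcal C_i\cap\mathcal W_i$ are projective.

(ii) We have $\operatorname{Ext}^2(C,N)=0$, so $\mathcal C_i$ is closed under kernels of epimorphisms. Indeed, a Yoneda class is killed by some monomorphism $N\to N'$, and by completeness we may take $N'\in\mathcal W_i$. The class then comes from $\operatorname{Ext}^1(C,N'/N)=0$.

Call an epimorphism $Q\to X$ a *resolution* if $Q\in\mathcal C_1$ and its kernel is in $\mathcal W_1$. Let $\mathcal W$ consist of the objects having a resolution with $Q\in\mathcal C_2$.

Given two resolutions $Q$ and $Q'$ of $X$, there are maps $f\colon Q\to Q'$ and $g\colon Q'\to Q$ over $X$. The map $1-gf$ lands in $\ker(Q\to X)$, so by (i) it factors through a projective $P$. Thus $Q$ is a summand of $Q'\oplus P$, and membership in $\mathcal W$ can be tested on any resolution. It follows that $\mathcal W$ is closed under summands and that $\mathcal C_1\cap\mathcal W=\mathcal C_2$.

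If $X\in\mathcal W_1$, then $Q\in\mathcal C_1\cap\mathcal W_1$ is projective, so $X\in\mathcal W$. If $X\in\mathcal W\cap\mathcal W_2$, then $Q\in\mathcal C_2\cap\mathcal W_2$ is projective, so $X\in\mathcal W_1$. Hence $\mathcal W\cap\mathcal W_2=\mathcal W_1$.

Finally, let $0\to X\to Y\to Z\to0$ be exact. Choose resolutions $Q_Z\to Z$ and $Q_Y\to Y\times_ZQ_Z$, and put $Q_X=\ker(Q_Y\to Q_Z)$. Using (ii), we obtain an exact sequence
$$0\to Q_X\to Q_Y\to Q_Z\to0$$
of resolutions of $X$, $Y$ and $Z$. We must show that if two terms lie in $\mathcal C_2$, so does the third. By (ii) and closure under extensions, only the case $Q_X,Q_Y\in\mathcal C_2$ remains.

Let $N\in\mathcal W_2$. Every map $Q_X\to N$ factors through a projective $P$ by (i), and therefore extends to $Q_Y$ because $\operatorname{Ext}^1(Q_Z,P)=0$. So $\operatorname{Ext}^1(Q_Z,N)$ embeds in $\operatorname{Ext}^1(Q_Y,N)=0$, and $Q_Z\in\mathcal C_2$. Thus $\mathcal W$ is thick, and (H) applies. ∎

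**The first cotorsion pair.** Consider any of the Grothendieck categories $\mathsf{Mix}$, $\mathsf{Dup}$ and $\mathsf{Ch}(S)$. Its objects are graded $R$-modules with a differential $\delta$, where $R=S[s]/(s^2)$ in the first case and $R=S$ in the other two. The free object $U\oplus\delta U$ on a graded $R$-module $U$ is contractible, by $u+\delta u'\mapsto u'$, and it is $R$-free when $U$ is. The free objects on one homogeneous element are projective generators.

Let $\mathcal C_1$ be the class of $R$-projective objects, and put $\mathcal W_1=\mathcal C_1^\perp$. Extensions of $P\in\mathcal C_1$ split over $R$, so $\operatorname{Ext}^1(P,Y)=H^1\operatorname{Hom}_R^\bullet(P,Y)$. Hence $Y\in\mathcal W_1$ exactly when $\operatorname{Hom}_R^\bullet(P,Y)$ is acyclic for all $P\in\mathcal C_1$. This class is thick and contains the projectives. In $\mathsf{Ch}(S)$ it is the class of contraacyclic complexes.

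Let $\mathcal S$ be a set of representatives of the objects that are $R$-free on a countable basis. This set is generating. For $P\in\mathcal C_1$, Eilenberg's swindle gives a free graded $R$-module $U$ with $P\oplus U$ free. So $P$ is a summand of the $R$-free object $P\oplus(U\oplus\delta U)$.

In an $R$-free object with a homogeneous basis, each basis element lies in a countable subset of the basis whose span is $\delta$-stable: repeatedly add the basis elements that occur in differentials. Adjoining such subsets one at a time exhibits the object as a transfinite extension of objects of $\mathcal S$. Conversely, summands of such extensions are $R$-projective. By (ET), $(\mathcal C_1,\mathcal W_1)$ is a complete cotorsion pair.

**The second cotorsion pair.** In $\mathsf{Dup}$, let $\mathcal C_2$ be the projectives and let $\mathcal W_2$ be all objects.

In $\mathsf{Mix}$, apply (ET) to the objects $K\otimes_SP$, where $P$ runs through the set $\mathcal S$ for $\mathsf{Ch}(S)$. They generate $\mathsf{Mix}$ and lie in $\mathcal C_1$, so we obtain a complete cotorsion pair $(\mathcal C_2,\mathcal W_2)$ with $\mathcal C_2\subset\mathcal C_1$. Since $K\otimes_S-$ is an exact left adjoint of the exact forgetful functor,
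$$\operatorname{Ext}^1_{\mathsf{Mix}}(K\otimes_SP,Y)=\operatorname{Ext}^1_{\mathsf{Ch}(S)}\big(P,(Y,d)\big).$$
Thus $\mathcal W_2$ consists of the $Y$ for which $(Y,d)$ is contraacyclic. It is thick and contains the projectives.

Lemma 2 now gives the two model structures of Section 1.
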